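\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{claim}{\par\medskip\noindent\underline{Claim:}\space}{\par}
\newenvironment{claimproof}{\par\noindent\underline{Proof:}\space}{\leavevmode\unskip\nobreak\hfill$\blacksquare$\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\rk}{\operatorname{rk}}
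\newcommand{\del}{\backslash}

\begin{document}

\title{The classification of pure oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An oriented matroid is called \emph{pure} if all of its maximal \emph{by inclusion} separated collections are maximal \emph{by size}. Galashin's theorem on chord separation says that alternating oriented matroids of rank three are pure. We determine all pure oriented matroids: they are assembled from positroids of rank three and from trees of circuits, lines, and whirls. This proves the conjecture of Galashin and Postnikov that purity is detected by six-element minors. We also prove their conjectures that purity passes to rank-preserving weak images and to mutation-closed domains.
\end{abstract}

\maketitle

\section{Introduction}

The study of purity goes back to Leclerc and Zelevinsky~\cite{LZ}, who introduced \emph{strong} and \emph{weak separation} for subsets of $[n]:=\{1,\dots,n\}$. They proved that all maximal by inclusion strongly separated collections have the same size. The corresponding statement for weak separation was established by Danilov, Karzanov, and Koshevoy~\cite{DKK10} and by Oh, Postnikov, and Speyer~\cite{OPS}. Galashin then found a three-dimensional version. Call $S,T\subset[n]$ \emph{chord separated} unless two elements of $S-T$ alternate with two elements of $T-S$.

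\begin{theorem}[\cite{Gal}]\label{thm:chord}
The maximal by inclusion chord separated collections in $2^{[n]}$ are the vertex sets of the fine zonotopal tilings of the three-dimensional cyclic zonotope. Each of them has $\sum_{i=0}^3\binom ni$ members, and $k(n-k)+1$ of these have size $k$.
\end{theorem}

Galashin and Postnikov~\cite{GP} placed this result in the setting of oriented matroids. Let $\M$ be an oriented matroid on $E$. Two sets $S,T\subset E$ are \emph{$\M$-separated} if no circuit $X=(X^+,X^-)$ has $X^+\subset S-T$ and $X^-\subset T-S$, and a collection is $\M$-separated if its members are pairwise $\M$-separated. The alternating oriented matroids of ranks $2$ and $3$ give strong separation and chord separation. The largest size of an $\M$-separated collection is the number $|\Ind(\M)|$ of independent sets. One says that $\M$ is \emph{pure} if every maximal by inclusion $\M$-separated collection has this size.

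The pure oriented matroids were classified in~\cite{GP} in three cases: rank three (the positroids, up to reorientation and relabeling), graphical (the outerplanar graphs), and uniform (rank at most $3$ or corank at most $1$). For general $\M$, Galashin and Postnikov conjectured that purity is decided by the minors with six elements, the obstructions being those that admit a weak map onto the oriented matroid of $K_4$ or of $K_{2,3}$. We prove this by describing all pure oriented matroids explicitly.

The description uses three kinds of vector configurations, which we call \emph{blocks}. Some elements of each block are designated as \emph{ports}.
\begin{itemize}
\item A \emph{circuit} with at least three elements. All of its elements are ports.
\item A \emph{line}, that is, at least four pairwise non-parallel vectors in a plane. One of its elements is a port.
\item The \emph{whirl} $\W_r$ for $r\geq2$. It consists of a basis $u_1,\dots,u_r$ of $\R^r$ (the \emph{spokes}) and the vectors
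\[u_2-u_1,\quad u_3-u_2,\quad\dots,\quad u_r-u_{r-1},\quad -u_1-u_r\]
(the \emph{rim}). The rim elements are the ports.
\end{itemize}
Blocks may be reoriented arbitrarily. To \emph{glue} two configurations, choose a port in each, and place the configurations in a common vector space so that the chosen ports coincide and the two spans meet only in the line through this vector. The common vector is either kept or deleted, and it is no longer a port. A \emph{tree of blocks} is either a block or the result of gluing two trees of blocks.

The following is our main result. Throughout the paper, the word \emph{positroid} is understood up to reorientation and relabeling.

\begin{theorem}\label{thm:main}
For an oriented matroid $\M$, the following are equivalent.
\begin{enumerate}
\item\label{it:pure} $\M$ is pure.
\item\label{it:six} Every six-element minor of $\M$ is pure.
\item\label{it:good} No minor of $\M$ admits a rank-preserving weak map onto an orientation of $M(K_4)$ or of $M(K_{2,3})$.
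\item\label{it:tree} Every connected component of the simplification of $\M$ is a single element, a positroid of rank three, or the oriented matroid of a tree of blocks.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $\M$ be a pure oriented matroid.
\begin{enumerate}
\item Every image of $\M$ under a rank-preserving weak map is pure.
\item $\M$ is a positroid. In particular, it is realizable, and the maximal by inclusion $\M$-separated collections are the vertex sets of the fine zonotopal tilings of the zonotope of any realization.
\end{enumerate}
\end{corollary}

The first part of the corollary is a second conjecture from~\cite{GP}. A third one concerns the level-by-level count in Theorem~\ref{thm:chord}. A family $\Omega\subset2^E$ is a \emph{mutation-closed domain} if $S\in\Omega$ implies $T\in\Omega$ whenever $(S-T,T-S)$ is a circuit. Such domains are the unions of circuit reversal classes in the sense of Gioan~\cite{Gioan}. For chord separation, the family of all $k$-element sets is an example.

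\begin{theorem}\label{thm:domains}
Let $\Omega$ be a mutation-closed domain of an arbitrary oriented matroid $\M$. Then $|\D\cap\Omega|$ is the same for all maximal by size $\M$-separated collections $\D$. If $\M$ is pure, then all collections that are maximal by inclusion among the $\M$-separated subcollections of $\Omega$ have this size.
\end{theorem}

The last assertion was proved in~\cite{GP} for graphical and for flip-connected oriented matroids. Our proof does not use flips.

\begin{remark}
We take the rank three classification of~\cite{GP}, which builds on Theorem~\ref{thm:chord}, as an input. The main new ingredients are a gluing theorem for purity, the purity of whirls, and a structure theorem for oriented matroids satisfying~\eqref{it:good}. The structure theorem shows that the whirls are the only $3$-connected pure oriented matroids of rank at least four.
\end{remark}

Section~\ref{sec:background} collects the results that we quote. In Section~\ref{sec:steps}, we study a separated collection in the direction of one element and prove Theorem~\ref{thm:domains}. Section~\ref{sec:trees} shows that trees of blocks are pure, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}.

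\section{Background}\label{sec:background}

Our references are~\cite{Book} for oriented matroids and~\cite{Oxley} for matroids. As in~\cite{Gal}, we abbreviate $S\cup\{e\}$ to $Se$ when $e\notin S$, and we write $S-T$ for the difference of sets. The support of a signed set $X$ is denoted by $\underline X$. For $S\subset E$, we write
\[X\leq S\quad\text{if}\quad X^+\subset S\ \text{ and }\ X^-\cap S=\emptyset.\]
Thus $S$ and $T$ fail to be separated exactly when some circuit $X$ satisfies $X\leq S$ and $-X\leq T$. Reorienting a set $A$ acts on subsets by $S\mapsto S\mathbin\triangle A$, so it does not affect purity. We call two oriented matroids \emph{isomorphic} if they differ by reorientation and relabeling.

\subsection{Oriented matroids}\label{sec:om}
A \emph{rank-preserving weak map} $\M\leadsto\M'$ between oriented matroids of equal rank on the same ground set means that their chirotopes can be chosen so that $\chi'(B)\in\{0,\chi(B)\}$ for all $B$. This relation is transitive and is preserved by duality.

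We call $\M$ a \emph{positroid} if, after reorienting and ordering $E$, its chirotope is nonnegative on increasing tuples. By~\cite{ARW}, it is then realized by a matrix with nonnegative maximal minors. Up to reorientation, the order can be shifted cyclically, and the same order works for the dual. Positroids are closed under minors, direct sums, and rank-preserving weak maps, and every oriented matroid of rank at most two is a positroid.

The \emph{subdivision} of $\M$ at $p\in E$ is the oriented matroid on $Eq$ obtained by adding the new element $q$ to every circuit that contains $p$, with the same sign as $p$. Contracting $q$ gives back $\M$. In the dual, $p$ acquires an antiparallel copy. Subdivisions of realizable oriented matroids are realizable. We write $\M^H$ for the result of subdividing at every element of $H\subset E$.

\subsection{Separated collections}\label{sec:coloc}
Let $A\subset E$ have \emph{nullity two}, that is, $|A|-\rk A=2$. The dual of $\M|A$ is realized by vectors $y_e\in\R^2$, and every $z\in\R^2$ has a sign vector $(\operatorname{sign}\langle y_e,z\rangle)_{e\in A}$. The lines $y_e^\perp$ with $y_e\neq0$ cut the plane into $2m\geq4$ sectors. The sign vectors of the $2m$ rays between these sectors are the circuits of $\M|A$, which are therefore cyclically ordered.

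A \emph{colocalization} (in general position) is a map $\sigma$ from the circuits of $\M$ to $\{+,-\}$ such that $\sigma(-X)=-\sigma(X)$ and, for every $A$ of nullity two, the circuits of $\M|A$ with $\sigma=+$ are $m$ consecutive ones. It suffices to check this when $\M|A$ has no coloops, and it is automatic when $m=2$. Put
\[\D(\sigma):=\{S\subset E\mid \sigma(X)=+\text{ for every circuit }X\leq S\}.\]

\begin{theorem}[\cite{GP}]\label{thm:size}
The maximal by size $\M$-separated collections are exactly the collections $\D(\sigma)$, where $\sigma$ is a colocalization. Each of them has $|\Ind(\M)|$ members. If $\M$ is realized by a vector configuration, they are the vertex sets of the fine zonotopal tilings of its zonotope.
\end{theorem}

Hence $\M$ is pure if and only if every separated collection lies in some $\D(\sigma)$.

\begin{theorem}[\cite{GP}]\label{thm:rank3}
For an oriented matroid $\M$ of rank three, the following are equivalent: $\M$ is pure; $\M$ is a positroid; no six-element minor of $\M$ admits a rank-preserving weak map onto an orientation of $M(K_4)$.
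\end{theorem}

For a collection $\D$ and $e\in E$, set
\[\D\del e:=\{S-e\mid S\in\D\},\qquad \D/e:=\{S\subset E-e\mid S,Se\in\D\}.\]
The next lemma is also contained in~\cite{GP}. We recall the short argument.

\begin{lemma}\label{lem:minors}
If $\D$ is a maximal by size $\M$-separated collection, then $\D\del e$ is maximal by size for $\M\del e$. If $e$ is not a loop, then $\D/e$ is maximal by size for $\M/e$. Minors of pure oriented matroids are pure.
\end{lemma}
\begin{proof}
The case of a loop is trivial. Otherwise $\D\del e$ and $\D/e$ are separated in the respective minors. Comparing $|\D|=|\D\del e|+|\D/e|$ with $|\Ind(\M)|=|\Ind(\M\del e)|+|\Ind(\M/e)|$ shows that both are maximal by size. An $(\M\del e)$-separated collection is $\M$-separated, and an $(\M/e)$-separated collection $\D'$ gives the $\M$-separated collection $\{S,Se\mid S\in\D'\}$. If $\M$ is pure, we extend these to maximal by size collections and apply the first part.
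\end{proof}

In particular, for every $A\subset E$ we have
\begin{equation}\label{eq:restrict}
\{S\cap A\mid S\in\D(\sigma)\}=\D(\sigma|_A),
\end{equation}
since the left side is contained in the right side and both have size $|\Ind(\M|A)|$. Taking $A=\underline X$ shows that every circuit $X$ with $\sigma(X)=+$ satisfies $X\leq S$ for some $S\in\D(\sigma)$.

\subsection{Connectivity}\label{sec:conn}
We need four classical facts about matroids; see~\cite[\S\S4.3, 8.3, 8.8, 12.3]{Oxley}. We write $W^r$ for the whirl matroid of rank $r$, which is the underlying matroid of $\W_r$.
\begin{enumerate}
\item[(C1)] If $N$ is a connected minor of a connected matroid $M$, then one can pass from $M$ to $N$ by removing one element at a time, keeping all intermediate minors connected.
\item[(C2)] (Cunningham and Edmonds.) A connected matroid with at least three elements is an iterated $2$-sum along a tree. Each node is a circuit or a cocircuit with at least three elements, or is $3$-connected with at least four elements. No two cocircuit nodes are adjacent.
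\item[(C3)] (Tutte.) A $3$-connected matroid with at least four elements that is not a wheel or a whirl has a $3$-connected single-element deletion or contraction.
\item[(C4)] (Coullard's form of the Splitter Theorem; see also~\cite{CO}.) If a $3$-connected matroid has a $W^3$-minor and is not a wheel or a whirl, then it has a $3$-connected minor that is a single-element extension or coextension of $W^3$.
\end{enumerate}

\section{Separated collections along an element}\label{sec:steps}

Fix an element $p$ of $\M$ that is not a loop. A \emph{path} is a signed subset $P$ of $E-p$ such that $(P^+,P^-\cup\{p\})$ is a circuit. For $S,T\subset E-p$, write
\[S\prec T\quad\text{if}\quad -P\leq S\ \text{ and }\ P\leq T\ \text{ for some path }P.\]
This relation is irreflexive. It resembles the order that a direction induces on the tiles of a zonotopal tiling, cf.~\cite{DKK18}. Its role is the following: if $S$ and $T$ are $(\M\del p)$-separated, then
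\begin{equation}\label{eq:prec}
Sp\text{ and }T\text{ are $\M$-separated}\iff S\not\prec T.
\end{equation}

Let $\T$ be a maximal by size $(\M\del p)$-separated collection. A member $S\in\T$ is a \emph{top} if no path $P$ has $-P\leq S$, and a \emph{bottom} if no path $P$ has $P\leq S$. A \emph{step} is a pair $(S,T)$ such that $(T-S,S-T)$ is a path and $\T$ contains all sets between $S\cap T$ and $S\cup T$. Every step satisfies $S\prec T$.

\begin{lemma}\label{lem:steps}
Let $c:=|\Ind(\M/p)|$.
\begin{enumerate}
\item The collection $\T$ has $c$ tops and $c$ bottoms. The steps form a bijection from the members that are not tops to the members that are not bottoms.
\item Let $\D$ be a maximal by size $\M$-separated collection with $\D\del p=\T$. Then $\D$ consists of the sets $Sp$ with $S$ a top, the bottoms, and exactly one of $Sp$ and $T$ for each step $(S,T)$.
\end{enumerate}
\end{lemma}
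\begin{proof}
The steps with a given path $P$ correspond to the members of the collection obtained from $\T$ by contracting all elements of $\underline P$. By Lemma~\ref{lem:minors}, their number equals the number of independent subsets of $E-p$ containing $\underline P$. An independent subset of $E-p$ contains the support of exactly one path if it spans $p$, and of no path otherwise. Hence there are $|\T|-c$ steps.

Suppose that two steps start at $S$, with paths $P\neq Q$. Eliminating $p$ gives a circuit $Z$ of $\M\del p$ with $Z^+\subset P^+\cup Q^-$ and $Z^-\subset P^-\cup Q^+$. Let $F$ be the set of elements of $\underline Z$ at which the condition $Z\leq S$ fails, and let $G:=\underline Z-F$. Since $-P\leq S$ and $-Q\leq S$, we have $F\subset\underline P$ and $G\subset\underline Q$. Thus $S\mathbin\triangle F$ and $S\mathbin\triangle G$ both lie in $\T$. But $Z\leq S\mathbin\triangle F$ and $-Z\leq S\mathbin\triangle G$, a contradiction. So at most one step starts at each member, and clearly none starts at a top.

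To count the tops, write $\T=\D(\sigma)$ and extend $\sigma$ to $\M$ by putting $\sigma(X)=+$ when $p\in X^-$. This is a colocalization. Indeed, if $p$ is a non-coloop of a set of nullity two, then the circuits with $p\in X^-$ are the $m-1$ consecutive ones between the two circuits that avoid $p$. The corresponding collection is $\T\sqcup\{Sp\mid S\text{ is a top}\}$, so the number of tops is $|\Ind(\M)|-|\T|=c$. Therefore exactly one step starts at each member that is not a top. Reorienting $p$ gives the statements about bottoms, and (1) follows.

By (1), every member of $\D$ is a set $Sp$ with $S$ a top, or a bottom, or one of the sets $Sp,T$ for a step $(S,T)$. By~\eqref{eq:prec}, a step contributes at most one member. This gives $|\D|\leq 2c+(|\T|-c)=|\Ind(\M)|$, and equality forces (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domains}]
We use induction on $|E|$. If all elements are loops, then $|\D|=1$ and $\Omega$ is either empty or $2^E$. Otherwise choose a non-loop $p$ and put $\T:=\D\del p$. For a step $(S,T)$, the signed set $(T-Sp,Sp-T)$ is a circuit, so $Sp\in\Omega$ if and only if $T\in\Omega$. Lemma~\ref{lem:steps} now gives
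\[|\D\cap\Omega|=|\T\cap\Omega_0|+|\T\cap\Omega_1|,\]
where $\Omega_0:=\{S\subset E-p\mid S\in\Omega\}$ and
\[\Omega_1:=\{S\subset E-p\mid Sp\in\Omega\text{ and no circuit }X\leq Sp\text{ contains }p\}.\]
The domain $\Omega_0$ is mutation-closed for $\M\del p$. So is $\Omega_1$, for the following reason. By the Farkas lemma for oriented matroids~\cite[\S3.4]{Book}, the second condition in its definition holds if and only if some cocircuit $Y\leq Sp$ contains $p$. If $Z\leq S$ is a circuit of $\M\del p$, then $\underline Y\cap\underline Z=\emptyset$ by orthogonality, so $Y\leq(S\mathbin\triangle\underline Z)p$ as well. By induction, neither summand depends on $\D$.

If $\M$ is pure, a separated collection that is maximal by inclusion inside $\Omega$ extends to a maximal by size collection $\D$. It is then equal to $\D\cap\Omega$.
\end{proof}

\begin{definition}
The element $p$ is \emph{transitive} in $\M$ if the relation $\prec$ is transitive on every $(\M\del p)$-separated collection.
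\end{definition}

\begin{lemma}\label{lem:transitive}
If the subdivision of $\M$ at $p$ is pure, then $\M$ is pure and $p$ is transitive in $\M$.
\end{lemma}
\begin{proof}
Purity follows from Lemma~\ref{lem:minors}. Suppose that $R\prec S\prec T$ are pairwise $(\M\del p)$-separated and $R\not\prec T$. Let $q$ be the new element of the subdivision. No circuit $X\leq Sp$ of the subdivision contains $p$ or $q$, so the sets $Rpq$, $Sp$, $T$ are pairwise separated there. Choose a colocalization $\sigma$ whose collection contains them. Subdividing does not change the circuits or their cyclic orders, apart from inserting $q$. Hence $\sigma$ is also a colocalization of $\M$, and the resulting $\M$-separated collection contains $Rp$ and $T$. By~\eqref{eq:restrict}, it also contains $S$ or $Sp$. But~\eqref{eq:prec} shows that $S$ is not separated from $Rp$, and $Sp$ is not separated from $T$.
\end{proof}

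\section{Purity for trees of blocks}\label{sec:trees}

\subsection{Direct sums and parallel elements}
Two sets are separated in a direct sum if and only if their parts in each summand are separated. A maximal by inclusion collection is therefore the product of its two projections, and direct sums of pure oriented matroids are pure. In particular, loops and coloops are irrelevant for purity. Parallel elements are also treated in~\cite{GP}; we include a proof for completeness.

\begin{lemma}\label{lem:parallel}
Let $\M$ be obtained from a pure oriented matroid $\N$ by adding a parallel copy $p'$ of a non-loop $p$. Then $\M$ is pure.
\end{lemma}
\begin{proof}
Let $\D$ be $\M$-separated, and let $V$ be the circuit $(\{p\},\{p'\})$. By symmetry, we may assume that no member of $\D$ contains $p'$ without containing $p$. Choose a colocalization $\sigma$ of $\N$ with $\D\del p'\subset\D(\sigma)$, and let $\Lc$ consist of the members of $\D(\sigma)$ that avoid $p$.

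Identify $\M\del p$ with $\N$. Then $(\D\del p)\cup\Lc$ is $\N$-separated. Indeed, a member of $\D\del p$ containing $p$ lies in $\D(\sigma)$, and one avoiding $p$ agrees outside $p$ with a member of $\D(\sigma)$. Choose $\sigma'$ with $(\D\del p)\cup\Lc\subset\D(\sigma')$. Define $\tau$ on the circuits of $\M$ as follows: $\tau(\pm V)=\pm$, $\tau=\sigma$ on the other circuits containing $p$, and $\tau=\sigma'$ on the circuits avoiding $p$. Then $\tau(X)=+$ whenever $X\leq S\in\D$. It remains to check the colocalization condition for a set $A$ of nullity two without coloops. It is clear if $p\notin A$.

Suppose that $p\in A$ and $p'\notin A$. List the circuits cyclically, starting with $Z,X_1,\dots,X_{m-1},-Z$, where $Z$ avoids $p$, $\sigma(Z)=+$, and $p\in X_i^-$. On $A$, the maps $\tau$ and $\sigma$ can differ only at $\pm Z$. If $\sigma$ is constant on the $X_i$, the value at $Z$ does not matter. Otherwise $\sigma(X_1)=+$. Let $R\subset A$ be the positive part of the sign vector of the sector between $Z$ and $X_1$. The only circuits $X\leq R$ of $\N|A$ are $Z$ and $X_1$, so~\eqref{eq:restrict} gives $R=S\cap A$ for some $S\in\D(\sigma)$. Since $p\notin R$, we have $S\in\Lc$, whence $\sigma'(Z)=+$. Thus $\tau=\sigma$ on $A$.

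Suppose that $p,p'\in A$. Either $m=2$, or the circuits in cyclic order are $X,X',V,-X,-X',-V$, where $p\in X^-$ and $X'$ is the copy of $X$ that uses $p'$. We need to know that $\sigma(X)=+$ implies $\sigma'(X)=+$. This holds because $X\leq S$ for some $S\in\D(\sigma)$, and such an $S$ lies in $\Lc$.
\end{proof}

\subsection{Gluing}
Let $\M_1$ and $\M_2$ be realized by configurations indexed by $E_1p$ and $E_2p$, whose spans meet exactly in the line through the nonzero vector $p$. Their union is the \emph{parallel connection}. Deleting $p$ from it gives the \emph{$2$-sum}.

\begin{theorem}\label{thm:gluing}
If $\M_1$ and $\M_2$ are pure and $p$ is transitive in both, then their $2$-sum and their parallel connection are pure.
\end{theorem}
\begin{proof}
Let $\M$ be the $2$-sum, and write subsets of its ground set as pairs $S=(S_1,S_2)$ with $S_i\subset E_i$. The circuits of $\M$ are those of $\M_1\del p$, those of $\M_2\del p$, and, up to sign, the unions of $P_1$ and $-P_2$ with $P_i$ a path of $\M_i$. Say that $S$ and $T$ \emph{cross} if $S_1\prec T_1$ and $T_2\prec S_2$, or if this holds with $S$ and $T$ exchanged. Then $S$ and $T$ are $\M$-separated if and only if they do not cross and $S_i,T_i$ are $(\M_i\del p)$-separated for $i=1,2$.

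Let $\D$ be a maximal by inclusion $\M$-separated collection, and put $\T_i:=\{S_i\mid S\in\D\}$. By hypothesis, $\prec$ is a strict partial order on $\T_i$.

\begin{claim}
The collection $\T_i$ is maximal by size for $\M_i\del p$.
\end{claim}
\begin{claimproof}
Take $i=1$. Since $\M_1\del p$ is pure, it is enough to show that every $R_1\subset E_1$ separated from all members of $\T_1$ belongs to $\T_1$. If some $S\in\D$ has $S_1\prec R_1$, choose such an $S$ with $S_2$ maximal, and put $R_2:=S_2$. Otherwise let $R_2$ be a minimal element of $\T_2$. By this choice, no $T\in\D$ has $T_1\prec R_1$ and $R_2\prec T_2$. Suppose that some $T\in\D$ has $R_1\prec T_1$ and $T_2\prec R_2$. Then $R_2$ is not minimal, so $S$ exists. Transitivity on $\T_1\cup\{R_1\}$ gives $S_1\prec T_1$, and $S$ crosses $T$, which is impossible. Thus $(R_1,R_2)$ crosses no member of $\D$, and it lies in $\D$ by maximality.
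\end{claimproof}

\begin{claim}
Let $(S,T)$ be a step of $\T_i$, and let $Q,R\in\T_i$. If $Q\prec T$ and $S\prec R$, then $Q\prec R$.
\end{claim}
\begin{claimproof}
By~\eqref{eq:prec} and transitivity, the collection
\[\{Up\mid U\in\T_i,\ Q\preceq U\}\cup\{U\in\T_i\mid Q\not\prec U\}\]
is $\M_i$-separated. Extend it to a maximal by size collection $\D'$. Then $\D'\del p=\T_i$, so $\D'$ contains $Sp$ or $T$ by Lemma~\ref{lem:steps}. It contains $Qp$ and $Q\prec T$, so it cannot contain $T$. Hence it contains $Sp$, and since $S\prec R$, it cannot contain $R$. This means that $Q\prec R$.
\end{claimproof}

Put $t_i:=|\T_i|=|\Ind(\M_i\del p)|$ and $c_i:=|\Ind(\M_i/p)|$. Since $\prec$ has no cycles on $\T_i$, the steps partition $\T_i$ into $c_i$ chains, each going from a bottom to a top.

\begin{claim}
If $A_0\prec\dots\prec A_m$ and $B_0\prec\dots\prec B_n$ are such chains in $\T_1$ and $\T_2$, then $\D$ contains at least $m+n+1$ of the pairs $(A_i,B_j)$.
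\end{claim}
\begin{claimproof}
For $1\leq i\leq m$ and $1\leq j\leq n$, call the unit square $[i-1,i]\times[j-1,j]$
\begin{itemize}
\item \emph{white} if some $S\in\D$ has $A_{i-1}\prec S_1$ and $S_2\prec B_j$;
\item \emph{black} if some $T\in\D$ has $T_1\prec A_i$ and $B_{j-1}\prec T_2$.
\end{itemize}
No square has both colors, since the previous claim would give $T_1\prec S_1$ and $S_2\prec T_2$. By transitivity, the set of white squares is closed under moving left and moving up. So there is a monotone lattice path $\Gamma$ from $(0,0)$ to $(m,n)$ that has exactly the white squares on its upper left side.

Let $(i,j)$ be a vertex of $\Gamma$, and let $S\in\D$. If $A_i\prec S_1$ and $S_2\prec B_j$, then $A_i$ is not a top and $B_j$ is not a bottom. So the square with upper left corner $(i,j)$ exists, and it is white. This is impossible, as it lies on the lower right side of $\Gamma$. Similarly, if $S_1\prec A_i$ and $B_j\prec S_2$, then the square with lower right corner $(i,j)$ exists and is black. This is impossible, as that square is white. Thus $(A_i,B_j)$ crosses no member of $\D$, and it belongs to $\D$.
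\end{claimproof}

Summing over all pairs of chains, we obtain
\[|\D|\geq t_1c_2+t_2c_1-c_1c_2=t_1t_2-(t_1-c_1)(t_2-c_2).\]
The right side counts the pairs of independent subsets of $E_1$ and $E_2$ that do not both span $p$. It therefore equals $|\Ind(\M)|$, and the $2$-sum is pure.

The parallel connection is the $2$-sum of $\M_1'$ and $\M_2$, where $\M_1'$ is $\M_1$ with a parallel copy $p'$ of $p$ added. By Lemma~\ref{lem:parallel}, $\M_1'$ is pure, so we need only check that $p$ is transitive in it. The relation $\prec'$ of $\M_1'$ is given by
\[S\prec'T\iff p'\in T-S\ \text{ or }\ S-p'\prec T-p'.\]
For $(\M_1'\del p)$-separated sets, $S\prec'T$ rules out $p'\in S-T$, by~\eqref{eq:prec} with $p'$ in place of $p$. So along $R\prec'S\prec'T$, either $p'\in T-R$, or $p'$ lies in all or none of the three sets. In the second case we apply the transitivity of $\prec$. In both cases $R\prec'T$.
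\end{proof}

\subsection{Whirls}\label{sec:whirls}
Extend the indices of the spokes of $\W_r$ to all integers by $u_{i+r}:=-u_i$, and put $w_i:=u_{i+1}-u_i$. The rim is $w_1,\dots,w_r$, and it is a basis. For $i<j\leq i+r$, the linear dependence
\[x_{ij}:=u_i+w_i+w_{i+1}+\dots+w_{j-1}-u_j\]
defines a circuit $X_{ij}$. We have $X_{i+r,j+r}=-X_{ij}$, and $x_{ik}=x_{ij}+x_{jk}$ for $i<j<k\leq i+r$. These are all the circuits. Indeed, a circuit containing the rim has exactly one spoke, and deleting a rim element leaves the graphical oriented matroid of a fan, whose cycles are of the form $X_{ij}$.

\begin{proposition}\label{prop:whirl}
The whirl $\W_r$ is pure for every $r\geq2$.
\end{proposition}
\begin{proof}
We first show that a map $\sigma$ with $\sigma(-X)=-\sigma(X)$ is a colocalization provided that
\begin{equation}\label{eq:between}
\sigma(X_{ik})\in\{\sigma(X_{ij}),\sigma(X_{jk})\}\qquad\text{for all }i<j<k\leq i+r.
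\end{equation}
Let $A$ have nullity two and no coloops. If $A$ misses a rim element, then it is a subgraph of a fan. It is either a union of two edge-disjoint cycles, so that $m=2$, or a theta graph with circuits $\pm X_{ij},\pm X_{ik},\pm X_{jk}$, where~\eqref{eq:between} is the required condition. Otherwise $A$ consists of the rim and two spokes $u_i,u_j$ with $i<j<i+r$. With $\alpha:=x_{ij}$ and $\beta:=x_{j,i+r}$, its eight circuits in cyclic order are given by
\[\alpha,\quad \alpha+\beta=x_{i,i+r},\quad \beta,\quad \beta-\alpha=x_{j,j+r},\]
followed by the negatives of these. Two consecutive ones among $\alpha,\beta,-\alpha,-\beta$ are positive, and by~\eqref{eq:between} so is the circuit between them. The two circuits adjacent to this run of three are opposite, so one of them is positive. This gives four consecutive positive circuits.

Call a set $\Rc$ of circuits \emph{admissible} if $\Rc\cap-\Rc=\emptyset$ and, for all $i<j<k\leq i+r$,
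\[X_{ik}\in\Rc\quad\Longrightarrow\quad X_{ij}\in\Rc\ \text{ or }\ X_{jk}\in\Rc.\]
Shifting the indices by $r$ shows that $-\Rc$ is then admissible too. If $X_{ik}\leq S$, then $X_{ij}\leq S$ or $X_{jk}\leq S$, because these two circuits agree with $X_{ik}$ away from the spoke $u_j$ and have opposite signs at $u_j$. Hence, for a separated collection $\D$, the circuits $X$ with $X\leq S$ for some $S\in\D$ form an admissible set. Enlarge it to a maximal admissible set $\Rc$.

Suppose that some $X_{ik}$ lies in neither $\Rc$ nor $-\Rc$, and choose it with $k-i$ minimal. Since $X_{ik}$ cannot be added to $\Rc$, there is an index $j$ with $X_{ij},X_{jk}\notin\Rc$. By minimality, both lie in $-\Rc$. Since $X_{ik}$ cannot be added to $-\Rc$ either, there is an index $l$ with $X_{il},X_{lk}\in\Rc$. Clearly $j\neq l$, and after exchanging $\Rc$ and $-\Rc$ we may assume $j<l$. From $X_{il}\in\Rc$ and $X_{ij}\notin\Rc$ we get $X_{jl}\in\Rc$. From $X_{jk}\in-\Rc$ and $X_{lk}\notin-\Rc$ we get $X_{jl}\in-\Rc$. This is a contradiction.

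So we may define $\sigma$ to be $+$ on $\Rc$ and $-$ on $-\Rc$. It satisfies~\eqref{eq:between}, and $\D\subset\D(\sigma)$.
\end{proof}

\subsection{Trees}
Let $(E_1,E_2)$ be a $2$-separation of a connected oriented matroid $\M$, and fix a circuit $C$ meeting both parts. Let $\M_1$ be the minor obtained by deleting $E_2-\underline C$ and contracting all elements of $\underline C\cap E_2$ except one, which we call $p$. Define $\M_2$ symmetrically. We call $\M_1$ and $\M_2$ the \emph{parts} of the separation. They satisfy $\M_i\del p=\M|E_i$ and $\M_i/p=\M/E_{3-i}$.

\begin{lemma}\label{lem:2sum}
If both parts are positroids, then so is $\M$.
\end{lemma}
\begin{proof}
Order and reorient $\M_1$ and $\M_2$ so that they have nonnegative chirotopes, with $p$ last in $\M_1$ and first in $\M_2$. Then the four minors $\M|E_i$ and $\M/E_i$ have nonnegative chirotopes. Order $E$ by listing $E_1$ before $E_2$. Since $\rk E_1+\rk E_2=\rk E+1$, every basis $B$ of $\M$ has $|B\cap E_1|=\rk E_1$ or $|B\cap E_1|=\rk E_1-1$. On bases of the first type, the chirotope of $\M$ is a fixed sign times the product of the chirotopes of $\M|E_1$ and $\M/E_1$. On bases of the second type, the same holds with $\M/E_2$ and $\M|E_2$. So it is constant on the increasing bases of each type. If the two constants differ, reorienting all of $E_2$ makes them equal.
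\end{proof}

\begin{proposition}\label{prop:trees}
Let $\N$ be a tree of blocks with set of ports $H$. Then $\N^H$ is pure. In particular, $\N$ is pure.
\end{proposition}
\begin{proof}
Suppose first that $\N$ is a block. If it is a circuit, so is $\N^H$, and a circuit is pure because it has no sets of nullity two. If $\N$ is a line, then $\N^H$ has rank three and is the $2$-sum of a line and a three-element circuit. It is pure by Lemma~\ref{lem:2sum} and Theorem~\ref{thm:rank3}. If $\N=\W_r$, then $\N^H$ is obtained from $\W_{2r}$ by deleting the spokes with even indices. It is pure by Proposition~\ref{prop:whirl} and Lemma~\ref{lem:minors}.

Now let $\N$ be glued from $\N_1$ and $\N_2$ along $p$. Let $\M_i$ be $\N_i$ with all ports other than $p$ subdivided. By induction, the subdivision of $\M_i$ at $p$ is pure. By Lemma~\ref{lem:transitive}, $\M_i$ is pure and $p$ is transitive in it. Since $\N^H$ is the $2$-sum or the parallel connection of $\M_1$ and $\M_2$, Theorem~\ref{thm:gluing} applies.
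\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Call an oriented matroid \emph{good} if it satisfies condition~\eqref{it:good} of Theorem~\ref{thm:main}. Minors of good oriented matroids are good, and by Theorem~\ref{thm:rank3}, those of rank three are positroids.

We begin by making the obstruction of rank four explicit. Say that six nonzero vectors in $\R^2$ are \emph{paired} if they can be split into three pairs whose lines lie in three pairwise disjoint arcs of the projective line. For example, this is the case when the six lines are distinct, when there is a single coincidence among them, or when there are two double lines that are neighbors in the cyclic order and two simple lines.

\begin{lemma}\label{lem:paired}
An oriented matroid $\N$ of rank four on six elements admits a rank-preserving weak map onto an orientation of $M(K_{2,3})$ if and only if its dual is realized by paired vectors. Such an $\N$ is not pure.
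\end{lemma}
\begin{proof}
The dual of $M(K_{2,3})$ has rank two and three parallel classes of size two. So a weak map exists if and only if, after reorientation, the vectors of the dual split into pairs $A,B,C$ such that $\det(a,b)$, $\det(a,c)$, $\det(b,c)$ are positive for all $a\in A$, $b\in B$, $c\in C$. These inequalities say that $A,B,C,-A,-B,-C$ occupy six consecutive disjoint sectors. This proves the first statement.

Consider the six lines of Section~\ref{sec:coloc}. The $i$th pair bounds two opposite closed sectors $\pm K_i$, which degenerate to rays if its two lines coincide. Choose the signs so that the cyclic order is $K_1,-K_3,K_2,-K_1,K_3,-K_2$. If $K_i$ is a genuine sector, let $S_i$ be the positive part of the sign vector of its interior. If $K_i$ is a ray, complete its sign vector on the $i$th pair by two signs that no point of the plane has on that pair, and let $S_i$ be the positive part. In both cases, the circuits $X\leq S_i$ are exactly the rays bounding $K_i$. Hence $S_1,S_2,S_3$ are pairwise separated. A colocalization $\sigma$ with $S_1,S_2,S_3\in\D(\sigma)$ would change sign at least six times around the circle, so none exists.
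\end{proof}

Next we determine the good $3$-connected oriented matroids. A simple positroid of rank three is realized by points on the boundary of a convex polygon, including all of its corners. Indeed, in a realization with nonnegative minors the vectors lie in an open half-space, and each line through two consecutive points has all the other points weakly on one side. Note also that a rank three configuration of at least four points that is covered by two lines is not $3$-connected.

\begin{lemma}\label{lem:polygon}
A $3$-connected positroid of rank three either has a $U_{3,5}$-restriction, or consists of the corners of a triangle and one further point on each side. In the second case it is isomorphic to $\W_3$.
\end{lemma}
\begin{proof}
Suppose that there is no $U_{3,5}$-restriction. Then the polygon has at most four corners. Say that a side is \emph{occupied} if it contains a point other than its corners.

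Consider a quadrilateral $ABCD$. If two adjacent sides were occupied, say by $x\in AB$ and $y\in BC$, then $A,x,y,C,D$ would form a $U_{3,5}$. So two opposite sides cover all the points, contradicting $3$-connectivity. Hence the polygon is a triangle $ABC$, and for the same reason all three sides are occupied. Non-corner points $x,x'\in AB$, $y\in BC$, $z\in CA$ with $x\neq x'$ would give the $U_{3,5}$-restriction $x,x',y,C,z$. So each side has exactly one further point. Reorienting one corner gives $\W_3$, up to the signs of the rim elements.
\end{proof}

\begin{lemma}\label{lem:U35}
A good connected oriented matroid with a $U_{3,5}$-minor has rank three.
\end{lemma}
\begin{proof}
Otherwise (C1) provides a good connected $\M$ of rank four, a non-loop $e$, and a five-element set $F$ such that $(\M/e)|F$ is an orientation of $U_{3,5}$. The dual of $\M|Fe$ consists of five pairwise non-parallel vectors in the plane together with $e$. These six vectors cannot be paired, so $e$ is the zero vector. Thus $e$ is a coloop of $\M|Fe$, and $\M|F$ is an orientation of $U_{3,5}$.

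Since $\M$ is connected, the elements outside the span of $F$ are not all parallel to each other. Choose two non-parallel ones, $f$ and $g$. They form a series pair in $\M|Ffg$, so this restriction is, up to reorientation, the subdivision at $f$ of $\N:=(\M|Ffg)/g$. Here $\N$ has rank three, $\N|F=\M|F$, and $f$ is not a loop of $\N$.

If $f$ lies in a $U_{3,5}$-restriction of $\N$, then subdividing this restriction at $f$ gives a minor of $\M$ whose dual consists of paired vectors. Otherwise $f$ is parallel to no element of $F$, and it lies on two of the lines spanned by $F$. These are spanned by disjoint pairs $\{a,b\}$ and $\{c,d\}$. Subdividing $\N|\{a,b,c,d,f\}$ at $f$ gives an orientation of $M(K_{2,3})$. Both cases contradict the assumption that $\M$ is good.
\end{proof}

\begin{lemma}\label{lem:seven}
No good $3$-connected oriented matroid has rank four and seven elements.
\end{lemma}
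\begin{proof}
Let $\M$ be one. The dual $\M^*$ is $3$-connected of rank three. Its six-element minors of rank three are dual to minors of $\M$ of rank three, so they are positroids. By Theorem~\ref{thm:rank3}, $\M^*$ is a positroid, and we realize it on the boundary of a convex polygon.

Let $x$ be a point that lies on no side with four or more points. Then $\M^*/x$ consists of six nonzero vectors in the plane. Its nontrivial parallel classes have size two and come from the sides through $x$. If there are two of them, then $x$ is a corner, and the two sides are neighbors in the cyclic order of the lines joining $x$ to the other points. So the vectors are paired, and $\M\del x$ is not good.

Therefore every point lies on a side with at least four points. There are at least two such sides, and any two of them cover all seven points. This contradicts $3$-connectivity.
\end{proof}

\begin{proposition}\label{prop:3conn}
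Let $\M$ be good and $3$-connected, of rank $r\geq3$, with no $U_{3,5}$-minor. Then $\M$ is isomorphic to $\W_r$.
\end{proposition}
\begin{proof}
We first show by induction on $|E|$ that the underlying matroid is a whirl. For $r=3$, this is Lemma~\ref{lem:polygon}. In particular, no good oriented matroid has an $M(K_4)$-minor, so $\M$ is not a wheel. Suppose that $r\geq4$ and that $\M$ is not a whirl. By (C3) and induction, $\M$ has a whirl of rank at least three as a minor, and hence a $W^3$-minor. By (C4), it has a $3$-connected minor with seven elements and rank three or four. The first possibility contradicts Lemma~\ref{lem:polygon}, and the second contradicts Lemma~\ref{lem:seven}.

It remains to identify the orientation. Label the spokes $u_1,\dots,u_r$ and the rim $w_1,\dots,w_r$. After reorientation, the $r$ triangles have the signs of the expressions $u_i+w_i-u_{i+1}$, where $u_{r+1}$ stands for $t\,u_1$ and $t=\pm1$. The sign $t$ does not depend on the reorientation chosen. Eliminating the intermediate spokes one at a time determines the signs of all circuits with two spokes. If $t=-1$, it also determines the circuits with one spoke, because the two contributions at that spoke agree. So $t=-1$ implies that $\M$ is isomorphic to $\W_r$.

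Now contract $w_3,\dots,w_{r-1}$ and delete $u_4,\dots,u_r$. This gives a good orientation of $W^3$ whose third triangle has the signs of $u_3+w_r-t\,u_1$. By Lemma~\ref{lem:polygon}, it is isomorphic to $\W_3$, so $t=-1$.
\end{proof}

\begin{corollary}\label{cor:positroid}
Every good oriented matroid is a positroid, and hence is realizable.
\end{corollary}
\begin{proof}
By induction, using direct sums and Lemma~\ref{lem:2sum}, we may assume that $\M$ is $3$-connected. If the rank is at most three, the claim is already known. Otherwise $\M$ is isomorphic to $\W_r$, by Lemma~\ref{lem:U35} and Proposition~\ref{prop:3conn}. With $a_i:=(-1)^iu_i$, the elements of $\W_r$ are, up to sign,
\[a_1,\quad a_1+a_2,\quad a_2,\quad\dots,\quad a_{r-1}+a_r,\quad a_r,\quad a_r+(-1)^{r-1}a_1.\]
In the basis $a_1,\dots,a_r$, this matrix has nonnegative maximal minors. Indeed, that property is preserved by inserting the sum of two consecutive columns between them, and by the cyclic shift that multiplies the moved column by $(-1)^{r-1}$.
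\end{proof}

\begin{proposition}\label{prop:structure}
A simple connected good oriented matroid $\M$ with more than one element is a positroid of rank three or the oriented matroid of a tree of blocks.
\end{proposition}
\begin{proof}
Realize $\M$ by vectors, and take the tree given by (C2). If there is a single node, then $\M$ is a circuit or is $3$-connected. It is then a block or a positroid of rank three, by Lemma~\ref{lem:U35} and Proposition~\ref{prop:3conn}. So assume that there are at least two nodes.

Each edge of the tree divides $E$ into two sets whose spans meet in a line. Choose a nonzero vector on this line and call it the \emph{marker} of the edge. Each node $\N$ is realized by its elements of $E$ together with the set $H\neq\emptyset$ of markers of the incident edges. The configuration $\M$ is the iterated $2$-sum of these configurations.

\begin{claim}
The oriented matroid $\N^H$ is good.
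\end{claim}
\begin{claimproof}
Let $p\in H$. The branch of the tree beyond $p$ contains a leaf, and hence at least two elements of $E$. Since $\M$ is simple, one of them is not parallel to $p$. The branch together with $p$ is connected, so it has a circuit through $p$ with at least three elements. Delete the elements of the branch outside this circuit, and contract all but two of those in it. This replaces $p$ by a series pair. Doing so for all $p\in H$ exhibits $\N^H$ as a minor of $\M$, up to reorientation.
\end{claimproof}

If $\N$ is a cocircuit, then $|H|\leq2$, since three subdivided parallel elements form $M(K_{2,3})$. As $\M$ is simple, $\N$ contains at most one element of $E$. It therefore consists of two markers and one element of $E$. Its effect is to glue its two neighbors, which are not cocircuits, and to keep the common vector. It remains to show that every other node is a block in which the markers are ports. This is clear for circuits.

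Let $\N$ be $3$-connected of rank $r\geq3$. Since $\N^H$ is good and connected and has rank at least four, Lemma~\ref{lem:U35} shows that $\N$ has no $U_{3,5}$-minor. Hence $\N$ is isomorphic to $\W_r$. A spoke $u_i$ cannot lie in $H$, since subdividing the restriction to $\{u_{i-1},w_{i-1},u_i,w_i,u_{i+1}\}$ at $u_i$ gives $M(K_{2,3})$. So $H$ is contained in the rim.

Finally, let $\N$ be $3$-connected of rank two. If $|H|=1$, it is a line with one port. Otherwise take distinct $p,q\in H$. They cut the projective line into two arcs. Suppose that one arc contains two further elements $x,y$. Then $p$ and $q$ are neighbors in the cyclic order of $\N|\{p,q,x,y\}$, and hence in that of its dual. Subdividing at $p$ and $q$ doubles them in the dual and produces paired vectors, contradicting the claim. Thus $\N$ has four elements, and any two markers are opposite in the cyclic order. So $\N$ is isomorphic to $\W_2$, with $H$ as its rim.
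\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication \eqref{it:pure}$\Rightarrow$\eqref{it:six} is Lemma~\ref{lem:minors}, and \eqref{it:six}$\Rightarrow$\eqref{it:good} follows from Theorem~\ref{thm:rank3} and Lemma~\ref{lem:paired}. Proposition~\ref{prop:structure} gives \eqref{it:good}$\Rightarrow$\eqref{it:tree}. If~\eqref{it:tree} holds, then each component of the simplification is pure by Theorem~\ref{thm:rank3} and Proposition~\ref{prop:trees}. Direct sums, loops, and parallel elements preserve purity (Lemma~\ref{lem:parallel}), so $\M$ is pure.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The second part follows from Corollary~\ref{cor:positroid} and Theorem~\ref{thm:size}. For the first, let $\M\leadsto\M'$ be a rank-preserving weak map. Every minor of $\M'$ can be written as $\M'/C\del D$ with $C\subset B\subset E-D$ for some basis $B$ of $\M'$. Then $B$ is also a basis of $\M$, and comparing chirotopes gives a rank-preserving weak map $\M/C\del D\leadsto\M'/C\del D$. Since weak maps compose and $\M$ is good, $\M'$ is good. By Theorem~\ref{thm:main}, it is pure.
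\end{proof}

\begin{thebibliography}{99}

\bibitem{ARW} F.~Ardila, F.~Rinc\'on, and L.~Williams. Positively oriented matroids are realizable. \emph{J. Eur. Math. Soc.}, 19:815--833, 2017.

\bibitem{Book} A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White, and G.~M. Ziegler. \emph{Oriented Matroids}. Cambridge University Press, second edition, 1999.

\bibitem{CO} C.~R. Coullard and J.~G. Oxley. Extensions of Tutte's wheels-and-whirls theorem. \emph{J. Combin. Theory Ser. B}, 56:130--140, 1992.

\bibitem{DKK10} V.~I. Danilov, A.~V. Karzanov, and G.~A. Koshevoy. On maximal weakly separated set-systems. \emph{J. Algebraic Combin.}, 32:497--531, 2010.

\bibitem{DKK18} V.~I. Danilov, A.~V. Karzanov, and G.~A. Koshevoy. Cubillages on cyclic zonotopes, membranes, and higher separation. arXiv:1810.05517, 2018.

\bibitem{Gal} P.~Galashin. Plabic graphs and zonotopal tilings. \emph{Proc. Lond. Math. Soc.}, 117:661--681, 2018.

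\bibitem{GP} P.~Galashin and A.~Postnikov. Purity and separation for oriented matroids. \emph{Mem. Amer. Math. Soc.}, 289, 2023. arXiv:1708.01329.

\bibitem{Gioan} E.~Gioan. Enumerating degree sequences in digraphs and a cycle--cocycle reversing system. \emph{European J. Combin.}, 28:1351--1366, 2007.

\bibitem{LZ} B.~Leclerc and A.~Zelevinsky. Quasicommuting families of quantum Pl\"ucker coordinates. In \emph{Kirillov's Seminar on Representation Theory}, Amer. Math. Soc. Transl. Ser. 2, vol.~181, pages 85--108, 1998.

\bibitem{OPS} S.~Oh, A.~Postnikov, and D.~E. Speyer. Weak separation and plabic graphs. \emph{Proc. Lond. Math. Soc.}, 110:721--754, 2015.

\bibitem{Oxley} J.~Oxley. \emph{Matroid Theory}. Oxford University Press, second edition, 2011.

\end{thebibliography}

\end{document}
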